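\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Uncertainty Principles for Schauder Bases and Exact Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $L^2(\R^d)$ has a Schauder basis whose elements have uniformly bounded time and frequency moments of order $t$ if and only if $t<4d$. This is twice the critical order for Riesz bases. More generally, the critical order for exact $(C_q)$--systems is $4d(1-1/q)$. If the elements must share a time--frequency envelope, then complete and uniformly minimal systems exist if and only if $t<2d+2$. No periodicity is assumed in these results. They yield a Balian--Low theorem for exact $(C_q)$ Gabor systems over arbitrary sets in every dimension, which is sharp on the line. We also show that the critical order for Gabor Schauder bases over $\Z^2$, in any ordering, is three.
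\end{abstract}

\maketitle

\section{Introduction}

For $\lambda=(a,b)\in\R^{2d}$ let $\pi(\lambda)f(x)=e^{2\pi i b\cdot x}f(x-a)$, and for $t>0$ let
\[
m_t(h)=\int_{\R^d}|x|^t|h(x)|^2dx+\int_{\R^d}|\xi|^t|\widehat h(\xi)|^2d\xi .
\]
A system $\{f_n\}$ of unit vectors in $L^2(\R^d)$ is called \emph{$t$--localized}, with centres $\Lambda=\{\lambda_n\}$, if
\[
f_n=\pi(\lambda_n)h_n\qquad\text{and}\qquad \sup_n m_t(h_n)<\infty .
\]
The Gabor system $G(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is the case in which all $h_n$ are equal.

How large $t$ can be for a complete system depends on how stable the system is. For Riesz bases the answer is known. The Balian--Low theorem says that a Gabor Riesz basis over $\Z^2$ is never $2$--localized. Bourgain \cite{Bou} constructed a non--periodic $2$--localized orthonormal basis of $L^2(\R)$. Completing an argument of Steger, Gr\"ochenig and Malinnikova \cite[Theorem 1]{GM} proved that
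\begin{equation}\label{GM}
\text{no Riesz basis of $L^2(\R^d)$ is $t$--localized with $t>2d$,}
\end{equation}
and Bourgain's construction shows that this bound is optimal.

For less stable systems, sharp answers have been found for Gabor systems over $\Z^2$, by means of the Zak transform \cite{DJ,NO,Nor}. In \cite[Section 7]{Nor} it is asked whether these results have a sharp version in higher dimensions. We answer this question in the setting of Bourgain's theorem, where neither a lattice nor a single window is assumed, and then draw consequences for Gabor systems. For Gabor systems with $d\ge2$ we obtain an obstruction, but we do not know whether it is sharp.

\subsection{Restrictions on localized systems}

\subsubsection{Schauder bases and $(C_q)$--systems}
Our main result is the following.

\begin{theorem}\label{thm:schauder}
The space $L^2(\R^d)$ has a $t$--localized Schauder basis if and only if $t<4d$.
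\end{theorem}

Let $2\le q\le\infty$ and $q'=q/(q-1)$. A system $\{f_n\}$ is an \emph{exact $(C_q)$--system} if it is complete and
\begin{equation}\label{Cq}
\|a\|_{\ell^q}\le C\Big\|\sum a_nf_n\Big\|_2
\end{equation}
for all finite sequences $a$, see \cite[Theorem 3]{NO}. For $q=\infty$, condition \eqref{Cq} is \emph{uniform minimality}: there is a norm--bounded biorthogonal system. By a theorem of Gurarii--Gurarii \cite{GG} and James \cite{Jam}, every normalized Schauder basis of a Hilbert space satisfies \eqref{Cq} for some $q<\infty$. Theorem \ref{thm:schauder} is therefore a consequence of the next result.

\begin{theorem}\label{thm:Cq}
Let $2<q\le\infty$.
\begin{itemize}
\item[i.] If $t<4d/q'$, then $L^2(\R^d)$ has a $t$--localized exact $(C_q)$--system which is also a Schauder basis.
\item[ii.] If $t>4d/q'$, then $L^2(\R^d)$ has no $t$--localized exact $(C_q)$--system. The same holds for $t=4d/q'$ if $d=1$, or if $q<2d/(d-1)$.
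\end{itemize}
\end{theorem}

\subsubsection{Systems with a common envelope}
The main step in the proof of part (ii) is a strict density theorem. We write $D^\pm(\Lambda)$ for the upper and lower Beurling densities, counted with multiplicity.

\begin{theorem}\label{thm:density}
If $\{f_n\}\subset L^2(\R^d)$ is uniformly minimal and $(2d+2)$--localized with centres $\Lambda$, then $D^+(\Lambda)<1$.
\end{theorem}

The inequality $D^+(\Lambda)\le1$ for uniformly minimal Gabor systems is proved in \cite{ACNS}. The strict inequality is known for Gabor Riesz sequences with window in the Feichtinger algebra, see \cite{AFK,GOR}.

Fix a non--zero Schwartz function $\phi$. Then $t$--localization means that
$\sup_n\int(1+|z|)^t|\langle h_n,\pi(z)\phi\rangle|^2dz<\infty$. We call the system \emph{$t$--dominated} if the supremum can be moved inside the integral:
\[
\int_{\R^{2d}}(1+|z|)^t\sup_n|\langle h_n,\pi(z)\phi\rangle|^2dz<\infty .
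\]
Every Gabor system with $m_t(g)<\infty$ is $t$--dominated. For $d\ge2$ this requirement changes the critical order.

\begin{theorem}\label{thm:dominated}
The space $L^2(\R^d)$ has a $t$--dominated, complete and uniformly minimal system if and only if $t<2d+2$.
\end{theorem}

\begin{remark}
When $2d<t<2d+2$, these systems have $D^-(\Lambda)\ge1$ by Lemma \ref{lem:lower}. So the order $2d+2$ in Theorem \ref{thm:density} is sharp as well.
\end{remark}

\subsection{Applications to time--frequency analysis}

\subsubsection{Gabor systems over arbitrary sets}
Daubechies and Janssen \cite{DJ} proved that $m_4(g)=\infty$ if $G(g,\Z^2)$ is exact. For exact $(C_q)$--systems over $\Z^2$, Nitzan and Olsen \cite{NO} identified the critical order $4/q'$, and Nitzan, Northington and Powell settled the endpoint \cite[Theorem 1.11]{Nor}. The following corollary removes the lattice from these theorems and extends them to all dimensions.

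\begin{corollary}\label{cor:gabor}
Let $2<q\le\infty$ and let $\Lambda\subset\R^{2d}$ be any countable set. If $G(g,\Lambda)$ is an exact $(C_q)$--system for $L^2(\R^d)$, then $m_t(g)=\infty$ whenever
\[
t\ge\min\big(4d/q',\,2d+2\big).
\]
This is sharp for $d=1$. In particular, no Gabor Schauder basis of $L^2(\R^d)$ has a window with $m_{2d+2}(g)<\infty$.
\end{corollary}

\begin{remark}
Uniform minimality cannot be weakened to minimality, since the Gaussian generates a complete and minimal system over $\Z^2$ with one point removed. Without localization, Gabor Schauder bases can be very sparse: Freeman, Liehr and Taylor \cite{FLT} constructed one for $L^2(\R)$ consisting only of translates.
\end{remark}

\subsubsection{Gabor Schauder bases over the integer lattice}
Heil and Powell \cite{HP} characterized the Gabor Schauder bases over $\Z^2$, for a class of rectangular orderings, by a product $A_2$ condition. They showed that several forms of the Balian--Low theorem fail for such bases. Leshen and Powell \cite{LP} announced that the classical form fails too, together with a theorem for compactly supported windows. We find the critical order, with no restriction on the ordering.

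\begin{theorem}\label{thm:third}
If some ordering of $G(g,\Z^2)$ is a Schauder basis of $L^2(\R)$, then $m_3(g)=\infty$. The order $3$ cannot be replaced by any $t<3$.
\end{theorem}

The new assertion is the first one. The examples for $t<3$ follow the method of \cite{HP}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:neg} we prove the non--existence results. The proof of Theorem \ref{thm:density} applies the commutator argument of Battle \cite{Bat} and Steger to a regularized inverse of the synthesis operator. It uses a trace per unit volume, as in the theory of the quantum Hall effect \cite{BES}. Section \ref{sec:pos} contains the two constructions, and Section \ref{sec:gabor} treats Gabor systems. Open problems are collected in Section \ref{sec:open}.

\section{Localized systems}\label{sec:prelim}

\subsection{Notations}
We write $\jp z=1+|z|$, $s=t/2$, and
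\[
\kappa=d(1-2/q),\qquad\text{so that}\qquad 2d/q'=d+\kappa .
\]
We put $\|h\|_{(s)}^2=\|h\|_2^2+m_{2s}(h)$. The symbols $\lesssim$ and $\asymp$ denote inequality and equivalence up to constants.

Let $\Gamma=\frac12\Z^{2d}$. Fix $\phi\in C_c^\infty(\R^d)$ such that the functions $\phi_k=\pi(k)\phi$, $k\in\Gamma$, form a Parseval frame. Then $\|\phi\|_2^2=4^{-d}$. We use the following standard estimates \cite[Chapters 11, 12]{G}, in which $\psi$ is a Schwartz function:
\begin{align}
\sum_{k\in\Gamma}\jp{k-\lambda}^{2s}|\langle\pi(\lambda)h,\phi_k\rangle|^2&\lesssim\|h\|_{(s)}^2\qquad\text{uniformly in }\lambda,\label{analysis}\\
\Big\|\sum_{k\in\Gamma}c_k\pi(k)\psi\Big\|_{(s)}^2&\lesssim\sum_{k\in\Gamma}\jp k^{2s}|c_k|^2 .\label{synthesis}
\end{align}
The inversion formula and the frame expansion bound $|\langle h,\pi(z)\psi\rangle|$ by a convolution of $|\langle h,\pi(\cdot)\phi\rangle|$, over $\R^{2d}$ or over $\Gamma$, with a rapidly decaying kernel. Hence domination does not depend on $\phi$, it may be tested on $\Gamma$, and the envelope may be taken constant on unit cubes.

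\subsection{The synthesis operator}
We identify $L^2(\R^d)$ with a closed subspace of $\ell^2(\Gamma)$ through the frame coefficients, and denote by $\Pi$ the orthogonal projection onto it. The synthesis operator $Tc=\sum c_nf_n$ then has the matrix $T_{kn}=\langle f_n,\phi_k\rangle$. If $\{f_n\}$ is $2s$--localized, \eqref{analysis} gives
\begin{equation}\label{columns}
\sup_n\sum_k\jp{k-\lambda_n}^{2s}|T_{kn}|^2<\infty .
\end{equation}

\begin{lemma}\label{lem:schur}
Let $\{f_n\}$ be uniformly minimal and $2s$--localized.
\begin{itemize}
\item[i.] The number of centres in a unit ball is uniformly bounded.
\item[ii.] For any function $\theta\ge0$, the matrix $\theta(k-\lambda_n)|T_{kn}|$ has norm at most a constant times
\[
\sup_k\Big(\sum_n\theta(k-\lambda_n)^2\jp{k-\lambda_n}^{-2s}\Big)^{1/2}.
\]
In particular, $T$ is bounded if $s>d$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $\pi(z)^{-1}f_n$ with $|\lambda_n-z|\le1$ lie in a ball of the norm $\|\cdot\|_{(s)}$ whose radius does not depend on $z$. This ball is compact in $L^2$, and the functions are uniformly separated in $L^2$. This proves (i). For (ii), apply the Cauchy--Schwarz inequality in $n$, sum over $k$, and use \eqref{columns}.
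\end{proof}

\subsection{A lower density bound}
The next lemma adapts the argument of Ramanathan and Steger \cite{RS}.

\begin{lemma}\label{lem:lower}
Let $\{f_n\}$ be an exact $(C_q)$--system. If it is $t$--localized with $t>4d/q'$, or $t$--dominated with $t>2d$, then $D^-(\Lambda)\ge1$.
\end{lemma}

\begin{proof}
Let $\eta(r)=\sup_k\|(T_{kn})_{n:|\lambda_n-k|>r}\|_{\ell^{q'}}$. We claim that $\eta(r)\to0$ as $r\to\infty$. In the first case this holds because $|T_{kn}|\lesssim\jp{k-\lambda_n}^{-s}$ and $sq'>2d$. In the second case the envelope is integrable, so it holds even for the $\ell^1$ norm.

Let $\{\gamma_n\}$ be the biorthogonal system. By \eqref{Cq} and completeness, every $h\in L^2$ satisfies
\[
\|(\langle h,\gamma_n\rangle)_n\|_{\ell^q}\le C\|h\|_2,\qquad\langle h,\phi_k\rangle=\sum_n\langle h,\gamma_n\rangle T_{kn}.
\]
Given a cube $Q$, let $P$ be the orthogonal projection onto the span of those $\gamma_n$ with $\operatorname{dist}(\lambda_n,Q)\le r$. Taking $h$ in the kernel of $P$, we get $\|(I-P)\phi_k\|_2\le C\eta(r)$ for $k\in Q$. Therefore
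\[
\#\{n:\operatorname{dist}(\lambda_n,Q)\le r\}=\sum_{k\in\Gamma}\|P\phi_k\|_2^2\ge\#(\Gamma\cap Q)\big(4^{-d}-C^2\eta(r)^2\big).
\]
Since $\Gamma$ has density $4^d$, the lemma follows by letting first $Q$ and then $r$ grow.
\end{proof}

\section{Proofs for the non--existence results}\label{sec:neg}

\subsection{A proof for Theorem \ref{thm:density}}
Here $s=d+1$. Assume that $D:=D^+(\Lambda)\ge1$.

\smallskip
\emph{Step 1: a trace.} Choose cubes $Q_N$ with side lengths tending to infinity such that $\#(\Lambda\cap Q_N)/|Q_N|\to D$. Let $\mathcal A$ be the algebra of matrices indexed by the disjoint union of $\Lambda$ and $\Gamma$ which satisfy $|A_{uv}|\lesssim_M\jp{u-v}^{-M}$ for every $M$. It is inverse closed \cite{Jaf}. Taking the limit along a free ultrafilter, define the positive functional
\[
\tau(A)=\lim_N\frac1{|Q_N|}\sum_{u\in Q_N}A_{uu}.
\]
For $A,B\in\mathcal A$, only pairs $u\in Q_N$, $v\notin Q_N$ contribute to $\sum_{u\in Q_N}(AB-BA)_{uu}$. This sum is therefore $o(|Q_N|)$, and $\tau$ is a trace on the norm closure of $\mathcal A$. The seminorm $\|A\|_\tau=\tau(A^*A)^{1/2}$ satisfies $\|BAC\|_\tau\le\|B\|\,\|A\|_\tau\|C\|$. Writing $I$ for the identity on $\ell^2(\Lambda)$, we have
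\[
\tau(I)=D,\qquad\tau(\Pi)=4^d\|\phi\|_2^2=1 .
\]

\emph{Step 2: a commutator identity.} Let $\{e_n\}$ be the standard basis of $\ell^2(\Lambda)$. Call an operator $U:\ell^2(\Lambda)\to L^2$ \emph{smooth} if $Ue_n=\pi(\lambda_n)u_n$ with $\{u_n\}$ bounded in the Schwartz space. Smooth operators belong to $\mathcal A$. Let $X_1$ be multiplication by $x_1$ and let $X_2=(2\pi i)^{-1}\partial/\partial x_1$. Let $\lambda^{(1)}$ and $\lambda^{(2)}$ be the first time coordinate and the first frequency coordinate of $\lambda$. For $j=1,2$ define
\[
U_je_n=(X_j-\lambda_n^{(j)})Ue_n=\pi(\lambda_n)X_ju_n,\qquad(\partial_jA)_{mn}=(\lambda_m^{(j)}-\lambda_n^{(j)})A_{mn}.
\]
The $\partial_j$ are derivations, and $\tau(\partial_jA)=0$ because $\partial_jA$ has zero diagonal. Since $X_j$ is symmetric and $[X_1,X_2]=i/2\pi$, smooth operators satisfy
\[
\partial_j(U^*W)=U^*W_j-U_j^*W,\qquad(U_2)_1-(U_1)_2=\frac i{2\pi}U .
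\]

Let $S$ be smooth and $\eps>0$. Put
\[
H=(S^*S+\eps^2I)^{-1},\qquad E=\eps^2H,\qquad E'=\Pi-SHS^* .
\]
Since $\partial_1H=-H(S^*S_1-S_1^*S)H$, we have
\[
\partial_1(HS^*S_2)=-(HS^*S_1)(HS^*S_2)-HS_1^*E'S_2+HS^*(S_2)_1 .
\]
Subtract the same identity with the indices exchanged, and apply $\tau$. The first terms on the right cancel. As $HS^*S=I-E$, we obtain
\begin{equation}\label{identity}
\frac i{2\pi}\big(D-\tau(E)\big)=\eps^{-2}\,\tau\big(ES_1^*E'S_2-ES_2^*E'S_1\big).
\end{equation}
With $H'=H+\eps^2H^2$ we have $E'^2=\Pi-SH'S^*$ and $E^2=I-H'S^*S$. Hence $\tau(E'^2)=\tau(E^2)+1-D\le\tau(E^2)$; this is where the density assumption enters. The Cauchy--Schwarz inequality and \eqref{identity} now give
\begin{equation}\label{key}
1-\tau(E)\le4\pi\eps^{-2}\|S_1\|\,\|S_2\|\,\tau(E^2).
\end{equation}

\emph{Step 3: truncation.} For $0<\eps<1/2$ define a smooth operator by
\[
Se_n=\sum_{|k-\lambda_n|\le1/\eps}T_{kn}\phi_k .
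\]
We have $(X_j-\lambda_n^{(j)})\phi_k=(k^{(j)}-\lambda_n^{(j)})\phi_k+\pi(k)X_j\phi$, and $\{\pi(k)X_j\phi\}$ is a Bessel system. So Lemma \ref{lem:schur}, with $s=d+1$, gives
\[
\|T-S\|\lesssim\eps,\qquad\|S_j\|^2\lesssim\log(1/\eps).
\]
In particular $T$ lies in the closure of $\mathcal A$, and $T^*T+\eps^2I\le C(S^*S+\eps^2I)$. Thus $E\le CE_T$, where $E_T=\eps^2(T^*T+\eps^2I)^{-1}$. It follows that
\[
\tau(E)\le C\tau(E_T),\qquad\tau(E^2)\le C\tau(EE_T)\le C^2\tau(E_T^2).
\]

\emph{Step 4: uniform minimality.} Let $c=(T^*T+\eps^2I)^{-1}e_n$. By \eqref{Cq} with $q=\infty$,
\[
c_n=\|Tc\|^2+\eps^2\|c\|^2\gtrsim c_n^2 .
\]
So the diagonal of $(T^*T+\eps^2I)^{-1}$ is bounded uniformly in $\eps$. Hence $\tau(E_T)\lesssim\eps^2$, and the measure $\nu$ defined by $\int\psi\,d\nu=\tau(\psi(T^*T))$ satisfies $\int u^{-1}d\nu(u)<\infty$. For all small $\eps$, inequality \eqref{key} and Step 3 yield
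\[
\frac1{\eps\log(1/\eps)}\lesssim\int\frac{\eps}{(u+\eps^2)^2}\,d\nu(u).
\]
Integrate in $\eps$ near $0$. The left side has infinite integral, while the integral of the right side is at most $\frac12\int u^{-1}d\nu(u)$. This contradiction proves the theorem. \qed

\subsection{The critical order for small exponents}
The next proof localizes a coefficient sequence by sliding cut--offs, an idea due to Sj\"ostrand \cite{Sj}.

\begin{proposition}\label{prop:upgrade}
Suppose that $0<\kappa<1$, or that $d=1$ and $q=\infty$. Then every $(4d/q')$--localized system satisfying \eqref{Cq} is a Riesz sequence.
\end{proposition}

\begin{proof}
Here $s=d+\kappa$, so $T$ is bounded. We must bound it from below on finite sequences $c$. For a continuous $\chi\in L^2(\R^{2d})$ write $\chi_z=\chi(\cdot-z)$ and $\omega(h)=\|\chi_h-\chi\|_2$. The functions $\chi_z$ act on sequences by multiplication, and
\[
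(T\chi_zc)_k=\chi_z(k)(Tc)_k+\sum_nT_{kn}c_n\big(\chi_z(\lambda_n)-\chi_z(k)\big).
\]
By \eqref{Cq} and Minkowski's inequality,
\begin{equation}\label{IMS}
\Big(\int\|\chi_zc\|_q^2dz\Big)^{1/2}\lesssim\|\chi\|_2\|Tc\|_2+\Big\|\Big(\sum_n\omega(k-\lambda_n)|T_{kn}c_n|\Big)_k\Big\|_2 .
\end{equation}

\emph{Case 1: $0<\kappa<1$.} Let $\chi$ be the $L^2$--normalized dilate by $2^j$ of a fixed smooth bump. By H\"older's inequality the left side of \eqref{IMS} is $\gtrsim2^{-j\kappa}\|c\|_2$. Also $\omega(h)\lesssim\min(1,2^{-j}|h|)$. Let
\[
\beta_i^2=\sum_{k,n:\ 2^i\le\jp{k-\lambda_n}<2^{i+1}}\jp{k-\lambda_n}^{2s}|T_{kn}c_n|^2 .
\]
Then $\sum_i\beta_i^2\lesssim\|c\|_2^2$ by \eqref{columns}. Splitting the last term of \eqref{IMS} into these shells and using the Cauchy--Schwarz inequality in $n$, we find
\[
\|c\|_2\lesssim2^{j\kappa}\|Tc\|_2+\sum_i2^{(j-i)\kappa}\min(1,2^{i-j})\beta_i .
\]
The sum is a convolution with a summable sequence. Squaring and summing over $1\le j\le J$ gives $J\|c\|_2^2\lesssim2^{2J\kappa}\|Tc\|_2^2+\|c\|_2^2$. It remains to fix $J$ large.

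\emph{Case 2: $d=1$, $q=\infty$.} Let $\widehat\chi(\zeta)=a|\zeta|^{-2}/\log(1/|\zeta|)$ for $\delta<|\zeta|<1/10$, and $\widehat\chi=0$ elsewhere, where $a$ is chosen so that $\int\widehat\chi=1$. Then $a\to0$ as $\delta\to0$. Since $\chi\ge1/2$ on the unit ball, the left side of \eqref{IMS} is $\gtrsim\|c\|_2$. By Lemma \ref{lem:schur} and Plancherel's theorem, the square of the last term is at most a constant times
\[
\|c\|_2^2\int|\widehat\chi(\zeta)|^2|\zeta|^2\log(1/|\zeta|)\,d\zeta=a\|c\|_2^2 .
\]
It remains to fix $\delta$ small.
\end{proof}

\subsection{Necessity in Theorems \ref{thm:schauder}, \ref{thm:Cq} and \ref{thm:dominated}}
Consider Theorem \ref{thm:Cq}(ii). Note that $\kappa<1$ is equivalent to $q<2d/(d-1)$. In the cases covered by Proposition \ref{prop:upgrade}, a $(4d/q')$--localized exact $(C_q)$--system is a Riesz basis, contrary to \eqref{GM}. In the remaining cases $t>4d/q'\ge2d+2$. Then Theorem \ref{thm:density} gives $D^+(\Lambda)<1$, while Lemma \ref{lem:lower} gives $D^-(\Lambda)\ge1$, which is impossible.

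The same two results exclude $(2d+2)$--dominated complete and uniformly minimal systems, which is the necessity in Theorem \ref{thm:dominated}. Finally, a normalized Schauder basis is an exact $(C_q)$--system for some $2<q<\infty$, and $4d>4d/q'$. So it is not $4d$--localized. \qed

\section{Proofs for the existence results}\label{sec:pos}

In this section $\E_j$ denotes averaging over the dyadic cubes of side $2^j$ in an integer lattice, and $\Delta_j=\E_j-\E_{j+1}$.

\subsection{A proof for Theorem \ref{thm:Cq}(i)}
As in \cite{Bou}, we capture one new direction at a time by means of a large, distant block of localized functions. We use a conditional basis in each block; compare \cite{FPT}, where conditional blocks produce a basis of non--negative functions.

Given $s<d+\kappa$, choose $0<\beta<\kappa$ with $s<d+\beta$. Note that $\beta<d$. Order $\Omega=\{0,\dots,2^J-1\}^{2d}$ so that every dyadic subcube is an interval. On $\ell^2(\Omega)$ we put $\Delta_J=\E_J$ and
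\[
K=\sum_{j=0}^J2^{-j\beta}\Delta_j .
\]

\begin{lemma}\label{lem:block}
For every $a\in\ell^2(\Omega)$ and every initial segment $I\subset\Omega$,
\[
\|a\|_q\lesssim\|Ka\|_2,\qquad\|K(1_Ia)\|_2\lesssim\|Ka\|_2,
\]
with constants independent of $J$.
\end{lemma}

\begin{proof}
Let $b_j=2^{-j\beta}\|\Delta_ja\|_2$, so that $\|Ka\|_2^2=\sum b_j^2$. Since $\Delta_ja$ is constant on cubes of $2^{2dj}$ points,
\[
\|\Delta_ja\|_q\le2^{-j(\kappa-\beta)}b_j,\qquad\|\Delta_ja\|_\infty\le2^{-j(d-\beta)}b_j .
\]
The first inequality of the lemma follows by summation.

Let $Q_j$ be the dyadic cube of side $2^j$ containing the last point of $I$, and let $Q_{J+1}=\Omega$. Every other dyadic cube of side $2^{j+1}$ lies inside $I$ or is disjoint from it. Hence
\[
\|\Delta_j(1_Ia)\|_2\le\|\Delta_ja\|_2+\|\E_j(1_{I\cap Q_{j+1}}a)\|_2 .
\]
The set $I\cap Q_{j+1}$ is a disjoint union of dyadic cubes, at most $4^d$ of each side $2^i$, $i\le j$. For such a cube $Q$,
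\[
\|\E_j(1_Qa)\|_2\le2^{-jd}2^{2di}\|\E_ia\|_\infty\le2^{-jd}2^{2di}\sum_{l\ge i}2^{-l(d-\beta)}b_l .
\]
Therefore
\[
2^{-j\beta}\|\Delta_j(1_Ia)\|_2\lesssim b_j+\sum_{i\le j}2^{-(j-i)(d+\beta)}\sum_{l\ge i}2^{-(l-i)(d-\beta)}b_l ,
\]
and Young's inequality completes the proof.
\end{proof}

Fix a sequence in $C_c^\infty(\R^d)$ with dense span in $L^2$. Fix also a smooth $\varphi$, supported in $[0,2]^d$, with $\sum_{k\in\Z^d}|\varphi(x-k)|^2=1$. The functions $\pi(\lambda)\varphi$, $\lambda\in2\Z^d\times\Z^d$, are orthonormal.

Suppose that mutually orthogonal finite dimensional spaces $H_1,\dots,H_{\nu-1}\subset C_c^\infty$ have been chosen. Take the first function of the sequence which is not in their sum, and let $\psi\in C_c^\infty$ be its normalized component orthogonal to that sum. Choose $R=2^J$ so large that $\|\psi\|_{(s)}\le R^s$, and that $\psi$ and all the previous spaces are supported in $(-R,R)^d$. For $m=(m',m'')\in\Omega$ let
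\[
\lambda_m=\big(2m'+(R,\dots,R),\,m''\big),\qquad\varphi_m=\pi(\lambda_m)\varphi .
\]
Define an isometry $U:\ell^2(\Omega)\to L^2$ by
\[
Ua=\sum_m(a-\E_Ja)_m\varphi_m+R^{-d}\Big(\sum_ma_m\Big)\psi .
\]
Its range $H_\nu$ contains $\psi$ and is orthogonal to the previous spaces. The vectors $f_m=UK\delta_m$ form a basis of $H_\nu$, and $1/2\le\|f_m\|_2\le1$.

The sequence $\Delta_j\delta_m$ has norm at most $2^{-jd}$ and is supported within distance $O(2^j)$ of $m$. Also $\|\pi(\lambda_m)^{-1}\psi\|_{(s)}\lesssim R^s$. So by \eqref{synthesis},
\[
\|\pi(\lambda_m)^{-1}f_m\|_{(s)}\lesssim\sum_{j=0}^J2^{j(s-d-\beta)}\lesssim1 .
\]
By construction $L^2(\R^d)$ is the orthogonal sum of the spaces $H_\nu$. List their bases one after another and normalize. By Lemma \ref{lem:block} the resulting system satisfies \eqref{Cq} and has uniformly bounded partial sum projections. This proves Theorem \ref{thm:Cq}(i). The case $q=\infty$ completes the proof of Theorem \ref{thm:schauder}. \qed

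\subsection{A proof for the existence part of Theorem \ref{thm:dominated}}
For $d=1$ and $t<4$, an exact system $G(g,\Z^2)$ with $m_t(g)<\infty$ is given in \cite[Theorem 1]{NO}. It is uniformly minimal by translation invariance. From now on $d\ge2$ and $s<d+1$.

Call a smooth Hermitian vector bundle over $\T^{2d}$ \emph{admissible} if its $L^2$ sections contain a complete and uniformly minimal system $\{e^{2\pi i\lambda_n\cdot z}h_n(z)\}$, with $\lambda_n\in\Z^{2d}$, such that
\begin{equation}\label{adm}
\sum_{l\in\Z^{2d}}\jp l^{2s}\sup_n\big|\widehat{\langle h_n,\sigma\rangle}(l)\big|^2<\infty\qquad\text{for every smooth section }\sigma .
\end{equation}
The norms of such a system are bounded above and below. Admissibility is preserved by direct sums and by smooth isomorphisms, and trivial bundles are admissible. The heart of the proof is the following.

\begin{proposition}\label{prop:line}
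Let $\mathcal L$ be the pull--back to $\T^{2d}$ of a line bundle of degree $\pm1$ over two of the coordinates. Then $\mathcal L\oplus\C$ is admissible.
\end{proposition}

We first deduce the theorem. The Zak transform for the lattice $N\Z^d\times\Z^d$ identifies $L^2(\R^d)$ with the $L^2$ sections of a bundle $\mathcal E$ of rank $N^d$ over $\T^{2d}$. Schwartz functions become smooth sections, and the shifts in the lattice become multiplications by characters. Since $\Gamma$ is a finite union of cosets of this lattice, it suffices to show that $\mathcal E$ is admissible for some $N$.

The bundle $\mathcal E$ is an exterior tensor product of $d$ bundles over $\T^2$, each of rank $N$ and degree $\pm1$. So its class in $K$--theory is
\[
\prod_{j=1}^d(N+\mathfrak b_j)=\sum_{I\subset\{1,\dots,d\}}N^{d-|I|}\mathfrak b_I,\qquad\mathfrak b_I=\prod_{j\in I}\mathfrak b_j,
\]
where $\mathfrak b_j=[\mathcal L_j]-1$ with $\mathcal L_j$ as in Proposition \ref{prop:line}.

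If $|I|=k\ge2$, then $\mathfrak b_I$ is pulled back from a generator of $\widetilde K(S^{2k})$. It thus equals $[\mathcal B_I]-2^{k-1}$, where $\mathcal B_I$ is obtained by gluing trivial bundles over a small ball in $\T^{2k}$ and over its complement by Clifford multiplication \cite{ABS}. Clifford multiplication also gives a smooth bundle map $F:\C^{2^{k-1}}\to\mathcal B_I$ which is invertible off a subtorus of codimension $2k$, with $\|F^{-1}\|$ at most a constant over the distance to that subtorus. Since $2k>2$, we have $F^{-1}\in L^2$. The columns of $F$, multiplied by all characters, therefore show that $\mathcal B_I$ is admissible.

For large $N$, the bundle
\[
\bigoplus_{j=1}^d(\mathcal L_j\oplus\C)^{\oplus N^{d-1}}\oplus\bigoplus_{|I|\ge2}\mathcal B_I^{\oplus N^{d-|I|}}
\]
has rank less than $N^d$. After adding a trivial bundle, it has the same class as $\mathcal E$. Over a complex of dimension $2d$, complex bundles of rank at least $d$ with the same class are isomorphic \cite[Chapter 9]{Hus}, and the isomorphism may be chosen smooth. Hence $\mathcal E$ is admissible.

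\begin{proof}[Proof of Proposition \ref{prop:line}]
A smooth section of $\mathcal L$ with a simple zero gives a system which misses uniform minimality by a logarithm. We gain a small power by coupling it, at sparse sites, to slowly varying vectors in the trivial summand.

\smallskip
\emph{Step 1: reformulation.} Expand in Fourier series in all variables but the first, which we call $x\in[-\frac12,\frac12]$. Sections of $\C$ become periodic functions of $x$ with values in $\mathcal K=\ell^2(\Z\times\Z^{2d-2})$. Let $\mathsf S$ be the shift $(\mathsf Su)_y=u_{y-1}$ in the first index $y$. After a reflection if necessary, sections of $\mathcal L$ become $\mathcal K$--valued functions with $u(x-1)=-\mathsf Su(x)$.

We will define bounded operators $A(x)$ on $\mathcal K\oplus\mathcal K$, for $x\ne0$. Our system consists of the functions $e^{2\pi ilx}A(x)\delta_p$, where $l\in\Z$ and $\delta_p$ runs over the standard basis of $\mathcal K\oplus\mathcal K$. It is complete and uniformly minimal provided that each $A(x)$ is invertible and
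\begin{equation}\label{dual}
\sup_p\int_{-1/2}^{1/2}\|(A(x)^{-1})^*\delta_p\|^2dx<\infty .
\end{equation}

\emph{Step 2: the operators.} Choose $0<\alpha<1$ with $s<d+\alpha$, let $\eps=(1-\alpha)/2$, and put
\[
R_j=2^j,\quad L_j=R_j^{2d-1},\quad r_j=R_j^{-\alpha},\quad M_j=R_j^{1-\alpha},\quad B_j^2=R_j^\eps/L_j .
\]
Since $d\ge2$, we have $B_j\le r_j$. Fix $\eta\in C_c^\infty(-8,8)$ with $0\le\eta\le1$ and $\eta=1$ on $[-4,4]$.

Choose smooth $\theta,\rho\ge0$ with $\theta>\rho$ for $x>0$ and $\theta<\rho$ for $x<0$. We require that $(\theta,\rho)$ equals $(1+x,1)$ for $|x|\le1/8$, equals $(1,0)$ near $1/2$, and equals $(0,1)$ near $-1/2$. The columns of $\theta-\rho\mathsf S$ are then smooth sections of $\mathcal L$.

On the second copy of $\mathcal K$ let
\[
K(x)=I-(1-r_6)\eta(R_6x)\E_6-\sum_{j\ge7}(r_{j-1}-r_j)\eta(R_jx)\E_j .
\]
On the range of $\Delta_j$ this is a scalar which is at least $r_j$. It equals $r_j$ when $j\ge6$ and $|x|\le4/R_j$.

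Next we define the couplings. Let $j\ge7$. A dyadic cube $Q'\subset\Z^{2d-2}$ of side $R_j$ carries $R_j^{2d-2}$ orthonormal Walsh functions, which we number in the same way on every such cube. For a dyadic cube $Q=[lR_j,(l+1)R_j)\times Q'$, let
\[
v_Q=\delta_{(l+1/2)R_j}\otimes w,
\]
where $w$ is the Walsh function of $Q'$ whose number is $l$ modulo $R_j^{2d-2}$. Let $h_Q$ be a Haar function in the range of $\Delta_{j-1}$, supported on $Q$, with $|h_Q|=L_j^{-1/2}$ there. Both families, taken over all $j$, are orthonormal. Let $J_j$ be the partial isometry which maps $v_Q$ to $h_Q$ for all $Q$ of side $R_j$.

Finally, let $b_j(x)=B_j\eta(8R_jx)$. Choose a complex valued $\zeta\in C_c^\infty(-2,2)$ such that $2^\alpha+\zeta(u)$ equals $u$ for $|u|\le1$ and has no zero other than $u=0$. With all sums over $j\ge7$, define
\[
A(x)=\begin{pmatrix}\theta-\rho\mathsf S&\theta\sum b_jJ_j^*\\[2pt]-\sum b_jJ_j&\ K+\sum\big(r_j\zeta(R_jx)-\tfrac12b_j^2\big)J_jJ_j^*\end{pmatrix}.
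\]
For $x\ne0$ the sums are finite. On the range of $J_j$ the lower right entry is a scalar $\mu_j(x)$, and
\begin{equation}\label{mu}
\mu_j=M_jx-\tfrac12b_j^2\quad\text{where }b_j\ne0,\qquad|\mu_j|\gtrsim r_j\quad\text{where }b_j=0 .
\end{equation}

\emph{Step 3: localization.} The terms of $A(x)$ with index $j$ are supported in $|x|\le8/R_j$ and are smooth at that scale. Their matrix entries vanish at distance more than $CR_j$ from the diagonal. The entries of $\E_j$ and $J_jJ_j^*$ are at most $L_j^{-1}$, and those of $B_jJ_j$ are at most
\[
B_jL_j^{-1/2}R_j^{1-d}=L_j^{-1}R_j^{\eps/2+1-d}\le L_j^{-1}r_j .
\]
So every entry of these terms has $l$th Fourier coefficient $O_M(R_j^{-2d-\alpha}\jp{l/R_j}^{-M})$ for all $M$. This envelope has $\jp\cdot^s$--weighted $\ell^2(\Z^{2d})$ norm $O(R_j^{s-d-\alpha})$, which is summable in $j$. Hence \eqref{adm} holds.

\smallskip
\emph{Step 4: reduction to recursions.} For $|x|\ge1/8$ we have $A(x)=(\theta-\rho\mathsf S)\oplus I$, whose inverse is uniformly bounded. Fix $0<|x|<1/8$, and call $j\ge7$ \emph{active} if $b_j(x)\ne0$. Let $\omega$ run over the Walsh functions of all dyadic cubes in $\Z^{2d-2}$ of one fixed side, larger than every active $R_j$.

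On each subcube of side $R_j$, the function $\omega$ is a multiple of a Walsh function whose number does not depend on the subcube. Hence $J_j^*J_j$ is the projection onto the span of the vectors $\delta_y\otimes\omega$ with $y\in Y_j(\omega)$, where $Y_j(\omega)$ is an arithmetic progression of difference $L_j$. The progressions for different $j$ are disjoint.

Thus $A(x)$ is an orthogonal sum of one block for each $\omega$ and of a remainder. The remainder acts in the second copy of $\mathcal K$ and is diagonal in a Haar basis. It is invertible, with eigenvalues of modulus $\gtrsim r_j$ on the range of $\Delta_{j-1}$.

In the block of $\omega$, let $u_y$ be the coordinate along $\delta_y\otimes\omega$ in the first copy. For active $j$ and $y\in Y_j(\omega)$, let $z_y$ be the coordinate along $J_j(\delta_y\otimes\omega)$. At such a site the equation $A(x)(u,z)=(f,g)$ reads
\[
\theta(u_y+b_jz_y)-u_{y-1}=f_y,\qquad\mu_jz_y-b_ju_y=g_y .
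\]
Put
\[
\sigma_j=M_j|x|+\tfrac12b_j^2,\qquad\gamma_j=\big(M_j|x|-\tfrac12b_j^2\big)/\sigma_j\in[-1,1].
\]
By \eqref{mu}, for $x>0$ the two equations are equivalent to
\[
u_y=\frac{\gamma_j}\theta(u_{y-1}+f_y)-\frac{b_j}{\sigma_j}g_y,\qquad z_y=\frac1{\sigma_j}\Big(g_y+\frac{b_j}\theta(u_{y-1}+f_y)\Big),
\]
and for $x<0$ they are equivalent to
\[
u_{y-1}=\theta\gamma_ju_y-f_y-\frac{\theta b_j}{\sigma_j}g_y,\qquad z_y=-\frac1{\sigma_j}(g_y+b_ju_y).
\]
At all other sites the same recursions for $u$ hold with $\gamma_j=1$ and $g_y=0$. Since $\theta=1+x$, the multipliers have modulus at most $e^{-|x|/2}$ in both cases. So there is a unique $\ell^2$ solution, bounded uniformly in $\omega$, and $A(x)$ is invertible.

\smallskip
\emph{Step 5: proof of \eqref{dual}.} We have $B_j^2/M_j=R_j^{-(2d-1+\eps)}$. For small $|x|$ choose $j$ with $|x|\le B_j^2/M_j\lesssim|x|$. Then $b_j=B_j$ and $|\gamma_j|\le1-c$ for a constant $c>0$, and
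\[
L_j\asymp\ell(x):=|x|^{-(2d-1)/(2d-1+\eps)} .
\]
Every interval of $L_j$ sites meets $Y_j(\omega)$. So the product of any $n$ consecutive multipliers is $O(e^{-c'n/\ell(x)})$. For $|x|$ bounded below, the same bound follows from Step 4. The point of the construction is that $\ell$ is integrable.

For active $j$ we have $\sigma_j\asymp M_j|x|+B_j^2$, because either $b_j=B_j$ or $M_j|x|\ge r_j/2$. Let
\[
w_j(x)=\frac{B_j^2}{(M_j|x|+B_j^2)^2},\qquad\mathcal G(x)=\ell(x)+\sum_{j\ge7}w_j(x).
\]
Then $w_j\le B_j^{-2}$ and $\int w_j\le2/M_j$, so $\mathcal G$ is integrable. Summing the recursion, we see that the functional $(f,g)\mapsto u_y$ has squared norm at most a constant times
\[
\ell(x)+\sum_j\Big(1+\frac{\ell(x)}{L_j}\Big)w_j(x)\lesssim\mathcal G(x).
\]
Here we used $w_j/L_j\le R_j^{-\eps}$. For $y\in Y_j(\omega)$, the functional $(f,g)\mapsto z_y$ then has squared norm $\lesssim\sigma_j^{-2}+w_j\mathcal G\lesssim B_j^{-2}\mathcal G$.

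Blocks with different $\omega$ are orthogonal. Hence $\|(A^{-1})^*\delta_p\|^2\lesssim\mathcal G$ for $\delta_p$ in the first copy, and $\|(A^{-1})^*h_Q\|^2\lesssim B_j^{-2}\mathcal G$ when $Q$ has side $R_j$ with $j$ active. The other Haar functions in the range of $\Delta_{j-1}$ belong to the remainder. They obey the same bound, since $r_j^{-1}\le B_j^{-1}$. For $\delta_p$ in the second copy we have $\|\Delta_{j-1}\delta_p\|\lesssim L_j^{-1/2}$, and $\Delta_{j-1}\delta_p$ involves a bounded number of Haar functions. Therefore
\[
\|(A^{-1})^*\delta_p\|\lesssim\mathcal G^{1/2}\sum_{j\ge1}L_j^{-1/2}B_j^{-1}=\mathcal G^{1/2}\sum_{j\ge1}R_j^{-\eps/2}.
\]
This proves \eqref{dual}, and with it the proposition and Theorem \ref{thm:dominated}.
\end{proof}

\section{Applications to Gabor systems}\label{sec:gabor}

\subsection{A proof for Corollary \ref{cor:gabor}}
If $4d/q'<2d+2$, then $q<2d/(d-1)$ and the endpoint case of Theorem \ref{thm:Cq}(ii) applies. Otherwise Theorem \ref{thm:dominated} applies, since exact $(C_q)$--systems and normalized Schauder bases are complete and uniformly minimal. Sharpness for $d=1$ is shown by the lattice examples of \cite[Theorem 1]{NO}. \qed

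\subsection{A proof for Theorem \ref{thm:third}}
Let $F$ be the Zak transform of $g$. We use the following facts, see \cite{NO} and \cite[Section 5]{Nor}. After relabelling $\Z^2$, the squared norm of a finite sum with coefficients $c$ is
\[
\|c\|_F^2=\int_{\T^2}|\widehat c|^2|F|^2,\qquad\widehat c(z)=\sum c_ne^{2\pi in\cdot z}.
\]
The system is exact if and only if $1/F\in L^2(\T^2)$. We have $m_{2s}(g)<\infty$ if and only if $F\in H^s_{\rm loc}(\R^2)$. If $F$ is continuous, it has a zero.

\begin{lemma}\label{lem:gap}
For each open arc $I\subset\T$ there is an integer $L\ge1$ with the following property. Let $u$ be a finite sequence on $\Z$ with $|u|\le1$ and $u_n=1$, which vanishes at the $L$ integers immediately to the left, or to the right, of $n$. Then $\int_I|\widehat u|^2\ge1/L$.
\end{lemma}

\begin{proof}
Otherwise, translating and passing to a pointwise limit, we obtain a bounded sequence $u$ with $u_0=1$ which is supported on a half--line and whose distributional Fourier transform vanishes on $I$. The Poisson integral of $\widehat u$ is holomorphic or antiholomorphic in the disc, and it extends continuously by zero to $I$. It therefore vanishes identically, contrary to $u_0=1$.
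\end{proof}

Suppose that $m_3(g)<\infty$ and that some ordering gives a Schauder basis. By the Sobolev embedding and the density of smooth functions in $H^{3/2}$, we have $|F(z)-F(z')|=o(|z-z'|^{1/2})$ locally uniformly. Multiplying the coefficients by a character, which commutes with the partial sums, we may assume that $F(0)=0$.

Let $\Phi\in C_c^\infty(\R^2)$ satisfy $0\le\Phi\le1$ and $\Phi=1$ on $[0,1]^2$, and put $c_n=\Phi(n/R)$. Then $|\widehat c(z)|\lesssim R^2\jp{Rz}^{-10}$ on $[-\frac12,\frac12]^2$, and so
\begin{equation}\label{small}
\|c\|_F^2=o(R)\qquad(R\to\infty).
\end{equation}

On any horizontal or vertical circle containing a zero of $F$, the integral of $|F|^{-2}$ diverges. Since $1/F\in L^2$, there is a circle in each direction without zeros. So $|F|$ is bounded below on $I_1\times\T$ and on $\T\times I_2$ for some arcs $I_1,I_2$. Let $L$ satisfy Lemma \ref{lem:gap} for both arcs, and take $R=10Lk$ with $k$ a large integer.

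Choose an initial segment $S$ of the ordering which contains exactly $4k^2$ points of the square $[1,R]^2$. Call a row or column of the square \emph{light} if it contains between $1$ and $4k$ of these points. Fewer than $k$ rows contain more than $4k$ points, and likewise for columns. There are at least $k$ light rows or at least $k$ light columns, since otherwise the $4k^2$ points would lie in fewer than $2k$ rows and fewer than $2k$ columns.

In a light row or column, the points of $S$ leave at most $5k$ gaps, of total length at least $6Lk$. So some point is adjacent to a gap of length at least $L$, and Lemma \ref{lem:gap} applies to that row or column of $1_Sc$. Parseval's identity in the other variable gives
\[
\|1_Sc\|_F^2\gtrsim k/L\asymp R .
\]
Together with \eqref{small}, this contradicts the uniform boundedness of the partial sums.

For sharpness, let $F_0$ be the Zak transform of the Gaussian. It is smooth and has a single, non--degenerate zero $z_0$ modulo $\Z^2$. For $0<\beta<1/2$ let $g$ have the Zak transform $F=F_0|F_0|^{\beta-1}$. The derivatives of $F$ of order $k$ are $O(|z-z_0|^{\beta-k})$ near $z_0$. So $F\in H^s_{\rm loc}$ for $s<1+\beta$, and $m_t(g)<\infty$ for $t<2+2\beta$.

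The weight $|F|^2\asymp\operatorname{dist}(z,z_0+\Z^2)^{2\beta}$ satisfies the $A_2$ condition uniformly on all horizontal and vertical circles. By \cite{HMW}, the partial sums over rectangles are uniformly bounded. In the spiral ordering of $\Z^2$ every initial segment is a disjoint union of at most two rectangles, so this ordering gives a Schauder basis. \qed

\section{Further directions of study and open problems}\label{sec:open}

\begin{itemize}
\item[1.] For $d\ge2$ the systems in Theorem \ref{thm:dominated} use infinitely many windows. Is the order $2d+2$ in Corollary \ref{cor:gabor} sharp for a single window over a suitable set $\Lambda$? By Theorem \ref{thm:dominated}, any improvement for $q=\infty$ must use more than the envelope of the window.
\item[2.] Theorem \ref{thm:Cq} leaves open the endpoint $t=4d/q'$ when $d\ge2$ and $q\ge2d/(d-1)$.
\item[3.] By Corollary \ref{cor:gabor} and Theorem \ref{thm:third}, the critical order for Gabor Schauder bases of $L^2(\R)$ over arbitrary sets lies between $3$ and $4$. What is its value?
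\end{itemize}

\end{document}
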